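# Order-Optimal Task-Based Quantization with Scalar ADCs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hardware-limited task-based quantizer combines its observations linearly in analog, applies scalar analog-to-digital converters (ADCs), and estimates a task vector digitally. Shlezinger, Eldar, and Rodrigues optimized this architecture for linear digital processing, with quantization modeled as additive white noise. We study it for Gaussian observations without either restriction. We prove a lower bound on the mean-squared error (MSE) that holds for every combiner, every set of thresholds, and every digital mapping. A simple design that interleaves several identical ADCs on each principal component meets the bound up to a universal constant when given twice as many ADCs. This determines the order of the minimal MSE for every task spectrum at any fixed ADC resolution. It also does so uniformly in the resolution when the number of ADCs is at least twice the task dimension. The design can improve on the white-noise optimum by a factor proportional to the number of ADCs. With exactly one ADC per task dimension, we find the sharp high-resolution constant and show that the lower bound cannot always be met without additional ADCs.

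## I. Introduction

Many acquisition systems digitize a signal only in order to estimate a few quantities from it. When the ADCs are few or coarse, much depends on which linear combinations of the signal reach them. Shlezinger, Eldar, and Rodrigues [1] formulated this design problem. They assumed dithered uniform ADCs that never overload, linear digital processing, and a linear minimum MSE (MMSE) estimate. Their main theorem gives a combiner that waterfills over the singular values of the task and then equalizes the variances of the ADC inputs. The approach was extended to continuous-time signals in [2].

Later works relaxed parts of this model. Bernardo *et al.* [3] removed the dither and the no-overload assumption, but kept linear digital processing and required uncorrelated ADC inputs. They left the loss due to this requirement open. Shevchenko *et al.* [4] obtained tight bounds for Gaussian inputs, a common odd nonlinearity, and linear decoding. For general covariance they also assumed tied encoder and decoder weights.

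Less is known when the digital mapping is arbitrary. Chataignon and Rini [5] posed the problem for a given number of comparators and optimized it numerically. Combining one-bit ADCs into a finer quantizer appears in [6], [7]. Lower bounds that decay as the inverse square of the number of thresholds follow from counting the cells of a hyperplane partition [8], [9]. Counting treats one subspace at a time, and so does not capture how task components of different strengths compete for thresholds. To our knowledge, the optimal order of the MSE for a general task spectrum has not been determined.

### A. Main Contributions

We first prove that any $N$ hyperplanes leave a standard Gaussian vector with an error covariance $\mathbf S$ satisfying

$$\operatorname{Tr}(\mathbf S^{-1/2}-\mathbf I)\le 32N .$$

The constant does not depend on the dimension, and no logarithmic factor appears.

From this inequality we derive our main result, Theorem 2, which bounds the minimal MSE from both sides by a new waterfilling expression. The lower bound allows different ADCs, dither, and arbitrary digital processing. The upper bound uses identical undithered ADCs and accounts for overload. In terms of the bit budget of [1], our design matches any system with $b$-bit ADCs at a cost of $\log b+O(1)$ extra bits per ADC.

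Finally, we show that with one ADC per task dimension, the combiner of [1] is asymptotically optimal at high resolution, even when arbitrary digital mappings are allowed. Outside this regime, the MSE given in [1] can exceed the optimum by an unbounded factor.

### B. Organization and Notations

Section II states the problem, and Section III proves the trace inequality. Section IV presents the design and its optimality. Section V gives examples, and Section VI concludes. The longer proofs are in the appendix.

We write $\varphi$ for the standard normal density, $\preceq$ for the positive semidefinite order, and $a^+=\max(a,0)$. The notation $f\asymp g$ means that $f/g$ lies between two positive universal constants. The logarithm $\log$ has base 2, and $\ln$ is the natural logarithm.

## II. Preliminaries and Problem Statement

### A. Preliminaries

**Definition 1 (ADC).** An $L$-level ADC is a function on $\mathbb R$ that is constant on each of the intervals cut out by at most $L-1$ thresholds.

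The two outer intervals are unbounded, so overload is part of the definition.

We use one matrix inequality repeatedly [14]. If $\mathbf M_1,\mathbf M_2\succeq\mathbf 0$, then $\operatorname{Tr}(\mathbf M_1\mathbf M_2)\ge\sum_i\alpha_i\beta_i$, where $\alpha_i$ are the eigenvalues of $\mathbf M_1$ in decreasing order and $\beta_i$ are those of $\mathbf M_2$ in increasing order. We call this the *rearrangement inequality*.

### B. Problem Formulation

The observation is $\mathbf x\sim\mathcal N(\mathbf 0,\boldsymbol\Sigma_x)$ in $\mathbb R^n$, with $\boldsymbol\Sigma_x$ nonsingular. The task $\mathbf s$ has the MMSE estimate $\tilde{\mathbf s}=\mathbb E\{\mathbf s|\mathbf x\}=\boldsymbol\Gamma\mathbf x$. Put

$$\mathbf z=\boldsymbol\Sigma_x^{-1/2}\mathbf x,\qquad \tilde{\boldsymbol\Gamma}=\boldsymbol\Gamma\boldsymbol\Sigma_x^{1/2}.$$

Let $\tilde{\boldsymbol\Gamma}$ have rank $k\ge1$, singular values $\lambda_1\ge\dots\ge\lambda_k>0$, and right singular vectors $\mathbf v_i$. Set $\lambda_i=0$ for $i>k$.

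A $(p,L)$ system, with $L\ge2$, applies $p$ ADCs of $L$ levels to the entries of $\mathbf{Az}$, where $\mathbf A\in\mathbb R^{p\times n}$. It maps their outputs to an estimate $\hat{\mathbf s}$ by an arbitrary function. The system uses $p\log L$ bits and at most $N=p(L-1)$ thresholds. Its MSE is the MMSE plus the *distortion* $\mathbb E\|\tilde{\mathbf s}-\hat{\mathbf s}\|^2$.

Let $D(p,L)$ be the infimum of the distortion over systems with identical ADCs. Let $\underline D(p,L)\le D(p,L)$ be the infimum when the ADCs may differ. Independent dither cannot reduce the distortion below $\underline D$, since each realization of it merely shifts the thresholds.

For comparison, the value obtained in [1, Thm. 1] can be written as

$$W(p,L)=\sum_{i>p}\lambda_i^2+\min\Big\{\sum_{i\le p}\frac{\lambda_i^2}{1+u_i}:\ u_i\ge0,\ \sum_{i\le p}u_i\le\frac{3pL^2}{2\kappa}\Big\}. \tag{1}$$

Here $\kappa$ is determined by the dynamic range. It satisfies $\kappa\ge1$ whenever that range is at least one standard deviation of the ADC input.

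Formula (1) involves only second moments, whereas we assume Gaussian observations, as in the channel estimation application of [1]. A converse for actual ADCs needs some such assumption: one-bit ADCs recover a vector of independent signs without error.

## III. Estimation from Hyperplane Partitions

Each threshold defines a hyperplane in the space of $\mathbf z$. Consider any $N$ hyperplanes

$$d_h(\mathbf z):=\mathbf a_h^T\mathbf z-t_h=0,\qquad \|\mathbf a_h\|=1 .$$

Let $\mathcal K$ be the cell of their arrangement that contains $\mathbf z$, and let $\mathbf S=\mathbb E\operatorname{Cov}(\mathbf z|\mathcal K)$. Then $\mathbf 0\prec\mathbf S\preceq\mathbf I$.

**Theorem 1.** *For every dimension and every arrangement of $N$ hyperplanes,*

$$\operatorname{Tr}(\mathbf S^{-1/2}-\mathbf I)\le 32N. \tag{2}$$

*Proof:* See Appendix C.

Let $\sigma_1^2\le\dots\le\sigma_n^2$ be the eigenvalues of $\mathbf S$. Theorem 1 says that reaching accuracy $\sigma_i$ in one direction costs on the order of $1/\sigma_i-1$ hyperplanes, and that these costs add. Tilting a hyperplane so that it serves several directions saves at most a constant factor.

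The proof rests on two lemmas. The first bounds $\mathbf S$ through the Hessian of the logarithmic barrier of the cell.

**Lemma 1.** *Let $\mathbf H(\mathbf z)=\sum_h\mathbf a_h\mathbf a_h^T/d_h(\mathbf z)^2$. Then*

$$\mathbf S\succeq\mathbb E\big\{(\mathbf I+4\mathbf H(\mathbf z))^{-1}\big\}.$$

*Proof:* See Appendix A.

The argument is of van Trees type [10] and uses the classical Bochner identity. The second lemma compares different accuracy scales with no loss in the constant. This is what allows their costs to be summed.

**Lemma 2.** *For finitely many real vectors $\mathbf b_\ell$ and real numbers $\tau_\ell$, let*

$$F(\sigma)=\int_{\mathbb R}\ln\det\Big(\mathbf I+\sigma^2\sum_\ell\frac{\mathbf b_\ell\mathbf b_\ell^T}{(\tau-\tau_\ell)^2}\Big)\,d\tau .$$

*Then $F(\sigma)/\sigma$ is nonincreasing in $\sigma>0$ and is at most $2\pi\sum_\ell\|\mathbf b_\ell\|$.*

*Proof:* See Appendix B.

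## IV. Task-Based Quantization Systems Design

### A. Interleaved ADCs

When $m$ ADCs observe the same scalar with independent errors, averaging reduces the MSE by a factor of $m$. Interleaving their thresholds reduces it by a factor of order $m^2$. This effect is well known [6], [7], [9]. The following lemma shows that it can be obtained from one fixed ADC by adjusting only the input gains.

**Lemma 3.** *There is a universal constant $C\ge1$ with the following property. For each $L\ge2$ there is an $L$-level ADC $Q$ such that, for every $m\ge1$ and suitable gains $g_1,\dots,g_m$, a standard normal $w$ can be estimated from $Q(g_1w),\dots,Q(g_mw)$ with MSE at most*

$$\frac{C}{(1+m(L-1))^2}.$$

*If the ADCs may differ, the sum of their outputs achieves this bound with $11$ in place of $C$.*

*Proof:* See Appendix D.

### B. Minimal Achievable Distortion

Define

$$\mathcal E_q=\sum_{i>q}\lambda_i^2,\qquad \Psi_q(N)=\min\Big\{\sum_{i\le q}\frac{\lambda_i^2}{(1+\nu_i)^2}:\ \nu_i\ge0,\ \sum_{i\le q}\nu_i\le N\Big\}. \tag{3}$$

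The minimization is convex. Its solution is

$$\nu_i=\big((\zeta\lambda_i)^{2/3}-1\big)^+,$$

where $\zeta$ is chosen so that $\sum_{i\le q}\nu_i=N$. Since $1+\theta\nu\le\theta(1+\nu)$ for $\theta\ge1$, we have

$$\Psi_q(\theta N)\ge\theta^{-2}\Psi_q(N),\qquad\theta\ge1. \tag{4}$$

**Theorem 2.** *For every task spectrum, all $1\le q\le p$, and all $L\ge2$, with $N=p(L-1)$,*

$$\mathcal E_p+2^{-10}\Psi_p(N)\ \le\ \underline D(p,L)\ \le\ D(p,L)\ \le\ \mathcal E_q+C\Big(\frac{p}{p-q+1}\Big)^2\Psi_q(N). \tag{5}$$

*The upper bound is achieved as follows:*

- *Compute the allocation $\nu_i$ that attains $\Psi_q\big((p-q+1)(L-1)\big)$.*
- *Assign $m_i=\lceil\nu_i/(L-1)\rceil$ ADCs to the component $\mathbf v_i^T\mathbf z$, with the gains of Lemma 3.*
- *Estimate each component separately, using zero for components with no ADC, and apply $\tilde{\boldsymbol\Gamma}$.*

*If the ADCs may differ, the upper bound holds with $C=11$ and linear digital processing.*

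*Proof:* See Appendix E.

Taking $q=\lceil p/2\rceil$ shows that the two bounds have the same form, up to a universal constant and a factor of two in the number of ADCs. In the following cases the factor of two disappears.

**Corollary 1.** *Let $N=p(L-1)$ and $\Phi=\mathcal E_p+\Psi_p(N)$.*

1. *If $p\ge2k-1$, then $\underline D(p,L)\asymp D(p,L)\asymp\Psi_k(N)$ for all $L$.*
2. *For all $p$ and $L$, $\;2^{-10}\Phi\le\underline D(p,L)\le D(p,L)\le4(C+L^2)\Phi$.*
3. *Among all systems with $p(L-1)$ at most a given integer $N\ge1$, the minimal distortion is $\asymp\Psi_k(N)$. One-bit ADCs attain this order.*

*Proof:* Take $q=\lceil p/2\rceil$ in (5), so that the squared ratio is at most 4.

In part 1 we have $q\ge k$, so $\mathcal E_q=0$ and $\Psi_q=\Psi_p=\Psi_k$.

For part 2, the optimal allocation for $\Psi_p(N)$ is nonincreasing in $i$. Thus $\nu_i\le N/i\le2(L-1)$ for $i>q$, which gives $\mathcal E_q\le\mathcal E_p+4L^2\Psi_p(N)$. Also $\Psi_q\le\Psi_p$.

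For part 3, the lower bound follows from $\mathcal E_p+\Psi_p(p(L-1))\ge\Psi_k(N)$. For the upper bound take $p=N$ and $L=2$. The preceding argument, applied to the allocation for $\Psi_k(N)$, gives $\mathcal E_q\le9\Psi_k(N)$ and $\Psi_q(N)\le\Psi_k(N)$. ∎

Part 3 determines, up to a universal constant, the Gaussian distortion of the comparator-limited quantizers of [5] when their outputs are not compressed further. The next corollary uses the bit budget of [1] and holds for all parameters.

**Corollary 2.** *For all $p$ and $L$, with $b=\log L$, an interleaved system with identical ADCs achieves distortion at most $\underline D(p,L)$ using at most $p(b+\log b+C')$ bits, where $C'$ is universal.*

*Proof:* Let $\nu_i$ attain $\Psi_p(p(L-1))$. Put $\nu_i'=32\sqrt C(1+\nu_i)$ for $i\le p$, so that $\sum_i\nu_i'\le32\sqrt C\,pL$. Use ADCs with $L'=1+\lceil32\sqrt C\,bL\rceil$ levels, and assign $\lceil\nu_i'/(L'-1)\rceil$ of them to component $i$.

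By Lemma 3, the distortion is at most the lower bound in (5). The number of ADCs is at most $p(1+1/b)$, and $\log L'\le b+\log b+O(1)$. ∎

### C. One ADC per Task Dimension

It is natural to ask whether the lower bound in (5) is always attainable up to a universal constant, with no additional ADCs. The next theorem shows that it is not.

**Theorem 3.** *For every fixed task spectrum,*

$$\lim_{L\to\infty}L^2\,\underline D(k,L)=\lim_{L\to\infty}L^2D(k,L)=\frac{\sqrt3\,\pi}{2k}\Big(\sum_{i=1}^k\lambda_i\Big)^2. \tag{6}$$

*The limit is achieved by the high-resolution form of the combiner of [1], with Lloyd–Max ADCs and linear digital processing.*

*Proof:* See Appendix F.

By contrast, $L^2\Psi_k(k(L-1))$ tends to $k^{-2}\big(\sum_i\lambda_i^{2/3}\big)^3$. The ratio of (6) to this limit approaches $\sqrt3\pi k/2$ as $\lambda_2/\lambda_1\to0$. When every component must be resolved and $p=k$, no ADC is left over for interleaving.

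## V. Applications

### A. Decaying Spectra

Since $W(p,L)\ge\lambda_1^2/(1+\frac32pL^2)$, formula (1) never decays faster than $1/p$ at a fixed resolution. On the other hand, choosing $\nu_i\propto\lambda_i^{2/3}$ in (3) gives

$$\Psi_k(N)\le N^{-2}\Big(\sum_i\lambda_i^{2/3}\Big)^3 .$$

For $\lambda_i=i^{-\alpha}$ with $\alpha>3/2$, Corollary 1 therefore shows that $D(p,2)$ is of order $p^{-2}$, uniformly in $k$. This improves on (1) by a factor of order $p$. At the critical exponent $\alpha=3/2$, with $k\ge p\ge2$, evaluating (3) gives $D(p,2)\asymp p^{-2}\log^3p$.

These gains do not contradict [1]. Interleaved ADCs have strongly dependent errors, which its white-noise model excludes.

The gains also do not require nonuniform ADCs. Take $m$ uniform ADCs with step $\Delta$, and replace their dither by fixed offsets spaced $\Delta/m$ apart. The sum of their outputs is a uniform quantizer with $J=1+m(L-1)$ levels. With range $\pm2\sqrt{\ln J}$, its MSE including overload is $O(J^{-2}\log J)$. Uniform ADCs with offsets and linear digital processing thus lose at most a factor $O(\log(pL))$ in the upper bound of (5).

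### B. A Fixed Bit Budget

In the model of [1], one should never use more than $k$ ADCs [1, Cor. 1]. The following example shows that using more can beat (1) at every value of $p$.

Fix an integer $b\ge2$ and a budget of $kb$ bits. Let $k=4^b$, $\lambda_1^2=k^3$, and $\lambda_2=\dots=\lambda_k=1$.

Use $L=2^{b-1}$, with $\lfloor k/b\rfloor+1$ ADCs on the first component and one on each of the others. This takes at most $k(1+1/b)(b-1)\le kb$ bits. By Lemma 3, the distortion is $O(b^2)$.

Now evaluate (1) for any $p$ and $L\ge2$ within the budget, so that $p\le kb$.

- If $p\le k(1-1/b)$, then $W\ge k-p\ge k/b$.
- Otherwise $pL^2\le p\,2^{2kb/p}\le16k^2$, because the middle expression decreases in $p$ for $p\le kb$. Hence $W\ge k^3/(1+24k^2)\ge k/25$.

The interleaved system therefore improves on the best value of (1) by a factor of order at least $k/\log^3k$, with the same number of bits.

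## VI. Conclusions

We bounded the minimal distortion of Gaussian task-based quantization with scalar ADCs over all combiners, thresholds, and digital mappings. Up to constants and a factor of two in the number of ADCs, it is optimal to separate the principal components and waterfill the thresholds among them with exponent $2/3$.

Two questions remain open. The constants in Theorems 1 and 2 are not sharp. Also, when $p<2k-1$ and $L$ is large, we have not determined the distortion at that exact $p$ to within a universal constant for every spectrum. Corollary 2 bounds the remaining gap in bits, and Theorem 3 settles the limit $L\to\infty$ for $p=k$.

## Appendix

### A. Proof of Lemma 1

Let $\mathbf X$ be a vector field that is smooth on each open cell, with Jacobian $\mathbf J$. Call it *admissible* if the following quantities are bounded:

$$\mathbf X,\quad \mathbf{JX},\quad \operatorname{Tr}\mathbf J,\quad \operatorname{Tr}\mathbf J^2,\quad \mathbf a_h^T\mathbf X/d_h,\quad \mathbf a_h^T\mathbf{JX}/d_h .$$

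We first show that, for every admissible field and every $\mathbf u\in\mathbb R^n$,

$$\mathbf u^T\mathbf S\mathbf u\ge\mathbb E\big\{2\mathbf u^T\mathbf X-\|\mathbf X\|^2-\operatorname{Tr}\mathbf J^2\big\}. \tag{A.1}$$

Fix a cell $\mathcal K$, and write $\delta\mathbf F=\mathbf z^T\mathbf F-\operatorname{div}\mathbf F$. Suppose that $\mathbf F$ is smooth on $\mathcal K$, and that $\mathbf F$, $\delta\mathbf F$, and all $\mathbf a_h^T\mathbf F/d_h$ are bounded by a polynomial in $\|\mathbf z\|$. Then $\mathbb E\{\delta\mathbf F|\mathcal K\}=0$.

To see this, take a smooth $\chi$ that equals 0 on $[0,1]$ and 1 on $[2,\infty)$, and put

$$\chi_\epsilon=\big(1-\chi(\epsilon\|\mathbf z\|)\big)\prod_h\chi(|d_h|/\epsilon).$$

Gaussian integration by parts gives $\mathbb E\{\chi_\epsilon\,\delta\mathbf F|\mathcal K\}=\mathbb E\{\mathbf F^T\nabla\chi_\epsilon|\mathcal K\}$. The last integrand is polynomially bounded, uniformly in $\epsilon\le1$, and tends to zero pointwise. The claim follows by dominated convergence.

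Let $\xi=\mathbf u^T(\mathbf z-\mathbb E\{\mathbf z|\mathcal K\})$. Direct differentiation gives

$$\delta(\xi\mathbf X)=\xi\,\delta\mathbf X-\mathbf u^T\mathbf X,\qquad \delta\big((\delta\mathbf X)\mathbf X+\mathbf{JX}\big)=(\delta\mathbf X)^2-\|\mathbf X\|^2-\operatorname{Tr}\mathbf J^2 .$$

By admissibility, both expressions have zero mean on $\mathcal K$. Taking expectations in $\xi^2\ge2\xi\,\delta\mathbf X-(\delta\mathbf X)^2$ and averaging over the cells proves (A.1).

Now let $\mathbf B$ be the matrix with rows $2\mathbf a_h^T/d_h$, and set

$$\mathbf V=(\mathbf I+\mathbf B^T\mathbf B)^{-1}=(\mathbf I+4\mathbf H)^{-1},\qquad \mathbf X=\mathbf{Vu},\qquad \mathbf y=\mathbf{BX}.$$

Then $\|\mathbf X\|^2+\|\mathbf y\|^2=\mathbf u^T\mathbf{Vu}\le\|\mathbf u\|^2$. The derivative of $\mathbf B^T\mathbf B$ in a direction $\mathbf v$ is $-\mathbf B^T\operatorname{diag}(\mathbf{Bv})\mathbf B$. Hence

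$$\mathbf J=\mathbf{VB}^T\operatorname{diag}(\mathbf y)\mathbf B .$$

The matrix $\mathbf P=\mathbf{BVB}^T$ satisfies $\mathbf 0\preceq\mathbf P\preceq\mathbf I$, and $\|\mathbf{VB}^T\|\le1$. Thus

$$\operatorname{Tr}\mathbf J=\operatorname{Tr}(\mathbf P\operatorname{diag}\mathbf y),\qquad \mathbf{JX}=\mathbf{VB}^T\operatorname{diag}(\mathbf y)\mathbf y,\qquad \mathbf{BJX}=\mathbf P\operatorname{diag}(\mathbf y)\mathbf y$$

are bounded. Moreover,

$$0\le\operatorname{Tr}\mathbf J^2=\|\mathbf P^{1/2}\operatorname{diag}(\mathbf y)\mathbf P^{1/2}\|_F^2\le\|\mathbf y\|^2 .$$

So $\mathbf X$ is admissible, and (A.1) gives $\mathbf u^T\mathbf{Su}\ge\mathbb E\{\mathbf u^T\mathbf{Vu}\}$. ∎

### B. Proof of Lemma 2

By Sylvester's determinant identity and Hadamard's inequality, the integrand is at most $\sum_\ell\ln\big(1+\sigma^2\|\mathbf b_\ell\|^2/(\tau-\tau_\ell)^2\big)$. This integrates to $2\pi\sigma\sum_\ell\|\mathbf b_\ell\|$, which proves the upper bound.

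Let $\mathbf G$ be the Gram matrix of the $\mathbf b_\ell$, and let $\boldsymbol\Theta=\operatorname{diag}(\tau_\ell)$. We may assume $\mathbf G\succ\mathbf 0$: append small orthogonal coordinates to the vectors, and pass to the limit by dominated convergence.

We use the following standard fact [11]. For every complex square matrix $\mathbf E$ and every $\mathbf Q\succ\mathbf 0$, the Riccati equation $\mathbf E^*\mathbf P+\mathbf{PE}-\mathbf P^2+\mathbf Q=\mathbf 0$ has a Hermitian solution $\mathbf P\succ\mathbf 0$. Taking $\mathbf E=-\mathrm i\boldsymbol\Theta$, and writing $[\cdot,\cdot]$ for the commutator, we obtain

$$\mathbf P^2-\mathrm i[\boldsymbol\Theta,\mathbf P]=\sigma^2\mathbf G. \tag{B.1}$$

Therefore, for real $\tau$,

$$(\tau\mathbf I-\boldsymbol\Theta)^2+\sigma^2\mathbf G=(\tau\mathbf I-\boldsymbol\Theta+\mathrm i\mathbf P)^*(\tau\mathbf I-\boldsymbol\Theta+\mathrm i\mathbf P).$$

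The integrand of $F$ thus equals $\sum_\ell\ln\big(|\tau-\omega_\ell|^2/(\tau-\tau_\ell)^2\big)$, where $\omega_\ell$ are the eigenvalues of $\boldsymbol\Theta-\mathrm i\mathbf P$. These lie in the lower half-plane, and their imaginary parts sum to $-\operatorname{Tr}\mathbf P$. Each term has principal-value integral $2\pi|\operatorname{Im}\omega_\ell|$. Hence

$$F(\sigma)=2\pi\operatorname{Tr}\mathbf P.$$

Let $\rho\ge1$, and write the solution of (B.1) at $\rho\sigma$ as $\rho\mathbf R$. Then

$$\rho\mathbf R^2-\mathrm i[\boldsymbol\Theta,\mathbf R]=\rho\sigma^2\mathbf G. \tag{B.2}$$

We must show that $\operatorname{Tr}\mathbf R\le\operatorname{Tr}\mathbf P$. Define

$$\mathbf Y=\int_0^\infty e^{-t(\mathbf P+\mathrm i\boldsymbol\Theta)}e^{-t(\mathbf P-\mathrm i\boldsymbol\Theta)}\,dt\succ\mathbf 0,$$

which satisfies

$$\mathbf{PY}+\mathbf{YP}+\mathrm i[\boldsymbol\Theta,\mathbf Y]=\mathbf I. \tag{B.3}$$

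Multiplying (B.3) by $\mathbf Y^{-1}$ and taking the trace gives $\operatorname{Tr}\mathbf Y^{-1}=2\operatorname{Tr}\mathbf P$. Put $a=\operatorname{Tr}(\mathbf{YP}^2)$ and $c=\operatorname{Tr}(\mathbf{YR}^2)$. By the Cauchy–Schwarz inequality,

$$a+c\ge\frac{(\operatorname{Tr}\mathbf P)^2+(\operatorname{Tr}\mathbf R)^2}{2\operatorname{Tr}\mathbf P}\ge\operatorname{Tr}\mathbf R. \tag{B.4}$$

Now multiply (B.1) and (B.2) by $\mathbf Y$, take traces, and use (B.3). This yields

$$\operatorname{Tr}\mathbf P-a=\sigma^2\operatorname{Tr}(\mathbf{YG}),$$

$$\rho c+\operatorname{Tr}\mathbf R-\operatorname{Tr}\big(\mathbf Y(\mathbf{PR}+\mathbf{RP})\big)=\rho\sigma^2\operatorname{Tr}(\mathbf{YG}).$$

Since $\operatorname{Tr}(\mathbf Y(\mathbf P-\mathbf R)^2)\ge0$, the mixed trace is at most $a+c$. Using (B.4), we conclude that

$$\operatorname{Tr}\mathbf R\le\rho\operatorname{Tr}\mathbf P-(\rho-1)(a+c)\le\rho\operatorname{Tr}\mathbf P-(\rho-1)\operatorname{Tr}\mathbf R .$$

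Hence $\operatorname{Tr}\mathbf R\le\operatorname{Tr}\mathbf P$. ∎

### C. Proof of Theorem 1

We restrict $\mathbf H$ to a random curve, dominate it there by a matrix of the form in Lemma 2, and then telescope over the eigenvectors of $\mathbf S$.

*Step 1: A random curve.* Let $\mathbf g,\mathbf g'$ be independent standard Gaussian vectors, and let

$$\mathbf z(\tau)=\frac{(1-\tau^2)\mathbf g+2\tau\mathbf g'}{1+\tau^2}.$$

This vector is standard Gaussian for every fixed $\tau$.

For one hyperplane $(\mathbf a,t)$ we have $d(\mathbf z(\tau))=f(\tau)/(1+\tau^2)$. Almost surely, $f$ is a quadratic polynomial with nonzero discriminant $4(r^2-t^2)$, where $r^2=(\mathbf a^T\mathbf g)^2+(\mathbf a^T\mathbf g')^2$.

If $r>|t|$, partial fractions at the two roots $\tau',\tau''$ give

$$\frac1{f(\tau)^2}\le\frac1{2(r^2-t^2)}\Big(\frac1{(\tau-\tau')^2}+\frac1{(\tau-\tau'')^2}\Big).$$

If $r<|t|$, complete the square around the vertex $\tau'$ and apply the arithmetic–geometric mean inequality to get

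$$\frac1{f(\tau)^2}\le\frac1{4(t^2-r^2)(\tau-\tau')^2}.$$

Summing over the hyperplanes, we obtain random vectors $\mathbf b_\ell$ and points $\tau_\ell$, not depending on $\tau$, such that

$$\mathbf H(\mathbf z(\tau))\preceq4\tilde{\mathbf H}(\tau)\quad\text{for }|\tau|\le1,\qquad \tilde{\mathbf H}(\tau):=\sum_\ell\frac{\mathbf b_\ell\mathbf b_\ell^T}{(\tau-\tau_\ell)^2}. \tag{C.1}$$

One hyperplane contributes $\sqrt{2/(r^2-t^2)}$ to $\sum_\ell\|\mathbf b_\ell\|$ in the first case, and $1/(2\sqrt{t^2-r^2})$ in the second. The density of $r$ is $re^{-r^2/2}$. With $\beta=e^{-t^2/2}$, the expected contribution is therefore

$$\sqrt\pi\,\beta+\frac12\int_0^{|t|}e^{-(t^2-y^2)/2}\,dy\ \le\ \sqrt\pi+(1-\beta)\Big(\frac1{|t|}-\sqrt\pi\Big)\ \le\ \sqrt\pi+\frac1{8\sqrt\pi}.$$

Here we used $t^2-y^2\ge|t|(|t|-y)$ and $1-\beta\le t^2/2$. For $t=0$ the value is $\sqrt\pi$. Thus

$$\mathbb E\sum_\ell\|\mathbf b_\ell\|\le1.85N. \tag{C.2}$$

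*Step 2: One eigenvector.* Choose coordinates in which $\mathbf S=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)$ with $0<\sigma_1\le\dots\le\sigma_n\le1$. Let $\mathbf M_{\ge j}$ denote the principal submatrix of $\mathbf M$ on the indices $j,\dots,n$. Define $F_{n+1}=0$ and

$$F_j(\sigma)=\mathbb E\int_{\mathbb R}\ln\det\big(\mathbf I+\sigma^2\tilde{\mathbf H}(\tau)\big)_{\ge j}\,d\tau .$$

Apply Lemma 2 to the projected vectors $\mathbf b_\ell$ and use (C.2). It follows that each $F_j(\sigma)/\sigma$ is nonincreasing and at most $2\pi\cdot1.85N$.

Put $\gamma_j=4e\sigma_j$ and $\mathbf M=\mathbf I+\gamma_j^2\tilde{\mathbf H}(\tau)$. By Schur complements,

$$\frac{\det\mathbf M_{\ge j}}{\det\mathbf M_{\ge j+1}}\ge\frac1{(\mathbf M^{-1})_{jj}}\ge1 .$$

For $|\tau|\le1$, (C.1) gives $\mathbf M\succeq\min(1,e^2\sigma_j^2)\,\big(\mathbf I+4\mathbf H(\mathbf z(\tau))\big)$. Lemma 1 then yields

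$$\mathbb E(\mathbf M^{-1})_{jj}\le\max(\sigma_j^2,e^{-2}).$$

Keep only $\tau\in[-1,1]$ in the integral and apply Jensen's inequality. We obtain

$$F_j(\gamma_j)-F_{j+1}(\gamma_j)\ge4\min\{\ln(1/\sigma_j),1\}\ge4(1-\sigma_j). \tag{C.3}$$

*Step 3: Telescoping.* Divide (C.3) by $\gamma_j$. Since $\gamma_j\le\gamma_{j+1}$, monotonicity gives

$$\frac1e\Big(\frac1{\sigma_j}-1\Big)\le\frac{F_j(\gamma_j)}{\gamma_j}-\frac{F_{j+1}(\gamma_{j+1})}{\gamma_{j+1}},$$

where the last term is zero for $j=n$. Summing over $j$,

$$\operatorname{Tr}(\mathbf S^{-1/2}-\mathbf I)\le e\,\frac{F_1(\gamma_1)}{\gamma_1}\le2\pi e\cdot1.85N\le32N.\qquad∎$$

### D. Proof of Lemma 3

Given a set of thresholds, reconstruct $w$ as the point of its closed cell that is nearest to zero. Let $e(w)$ be the absolute error. Adding thresholds cannot increase $e$.

Let $f$ be even and nonincreasing on $[0,\infty)$. Choose thresholds that divide $\int f^{1/3}$ into $J$ equal parts. In a cell with reconstruction point $c$, we have $|w-c|f(w)^{1/3}\le|\int_c^wf^{1/3}|$. Integrating cell by cell gives

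$$\int e^2f\le\frac{(\int f^{1/3})^3}{3J^2}. \tag{D.1}$$

For $f=\varphi$ the right side is $2\sqrt3\pi/J^2<11/J^2$. A step function with $m(L-1)$ jumps is a sum of $m$ step functions with $L-1$ jumps each. This proves the claim for ADCs that may differ.

For identical ADCs, put $K=\lfloor L/2\rfloor$. Give $Q$ the thresholds $1/K,2/K,\dots,1$, together with the $\lceil L/2\rceil-1$ thresholds of (D.1) for $f(w)=\exp(-|w|)$. Let $e_0$ be the error of $Q$ alone. Then

$$\int e_0(w)^2\exp(-|w|)\,dw\le288/L^2,$$

which settles the case $m=1$.

For $m\ge2$, take $g_1=1$ and $g_j=1/\xi_j$ for $j\ge2$, where the $\xi_j$ are independent standard Cauchy variables. ADC $j$ then has thresholds at all the points $\xi_ji/K$, $1\le i\le K$.

By symmetry, consider $w>0$. Let $0<\delta\le\min(w,1/K)$ and $I=\min(K,\lfloor w/\delta\rfloor)$. The intervals

$$[K(w-\delta)/i,\ Kw/i],\qquad I/2<i\le I,$$

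have disjoint interiors, because $I\delta\le w$. Their total length is at least $K\delta/2$, and they lie in $[0,2w+4]$. If $\xi_j$ falls in one of them, ADC $j$ has a threshold in $[w-\delta,w]$. This event has probability at least $c(w)K\delta$, where

$$c(w)=\frac1{2\pi\big(1+(2|w|+4)^2\big)}.$$

Set $a=(m-1)c(w)$. The error $e$ of the combined thresholds satisfies $e\le e_0$, and $\Pr(e(w)>\delta)\le\exp(-aK\delta)$ for all $\delta\le1/K$. For $\delta>w$ this probability is zero. Consequently,

$$\mathbb E_\xi\,e(w)^2\le\frac2{a^2K^2}+e_0(w)^2\exp(-a)\le\frac{2K^{-2}+e_0(w)^2}{(m-1)^2c(w)^2}.$$

The function $\varphi(w)/c(w)^2$ is at most a universal multiple of $\exp(-|w|)$. Integrating against $\varphi$ thus gives an average MSE of at most $C/(mL)^2$. Some realization of the gains achieves this value, and $mL\ge1+m(L-1)$. ∎

### E. Proof of Theorem 2

For a given combiner and thresholds, the conditional mean is the best digital mapping. Its distortion is $\operatorname{Tr}(\tilde{\boldsymbol\Gamma}^T\tilde{\boldsymbol\Gamma}\mathbf S)$. By the rearrangement inequality, this is at least $\sum_i\lambda_i^2\sigma_i^2$.

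The components of $\mathbf z$ orthogonal to the rows of $\mathbf A$ are independent of the ADC outputs, so $\sigma_i=1$ for $i>p$. By Theorem 1, the numbers $\nu_i=1/\sigma_i-1\ge0$ sum to at most $32N$. The distortion is therefore at least $\mathcal E_p+\Psi_p(32N)$, and (4) gives the lower bound.

For the upper bound, note that $m_i<\nu_i/(L-1)+1$ for each $i\le q$. Hence $\sum_im_i<(p-q+1)+q$, so at most $p$ ADCs are used. By Lemma 3, component $i$ has MSE at most $C/(1+\nu_i)^2$. This also holds when $m_i=0$.

The vectors $\tilde{\boldsymbol\Gamma}\mathbf v_i$ are orthogonal with norms $\lambda_i$. The distortion is thus at most $\mathcal E_q+C\Psi_q\big((p-q+1)(L-1)\big)$. Applying (4) completes the proof. ∎

### F. Proof of Theorem 3

*Converse.* It suffices to consider a sequence of systems whose distortion is $O(L^{-2})$. We may normalize the $k$ rows $\mathbf a_i^T$ of $\mathbf A$ to unit length, replacing any zero row by a unit vector.

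We first show that $\mathbf A$ stays well conditioned. Let $\mathbf u$ be a unit vector in the span of $\mathbf v_1,\dots,\mathbf v_k$, and suppose that $\epsilon=\max_i|\mathbf a_i^T\mathbf u|\le1/2$. Reveal the part $\mathbf z_\perp$ of $\mathbf z$ that is orthogonal to $\mathbf u$.

A threshold $t$ of ADC $i$ cuts the segment $\mathbf z_\perp+[-1,1]\mathbf u$ only if $|\mathbf a_i^T\mathbf z_\perp-t|\le\epsilon$. This has probability at most $\epsilon$, since $\mathbf a_i^T\mathbf z_\perp$ has variance at least $3/4$. With $\nu$ cuts, the error in $\mathbf u^T\mathbf z$ is at least $\frac23\varphi(1)/(1+\nu)^2$. By Jensen's inequality,

$$\mathbf u^T\mathbf{Su}\ge\frac{2\varphi(1)}{3(1+\epsilon kL)^2}.$$

The distortion is at least $\lambda_k^2\,\mathbf u^T\mathbf{Su}$, so $\epsilon$ is bounded away from zero for large $L$. Hence the least singular value of $\mathbf A$ is at least some $c>0$ that does not depend on $L$.

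Fix $\delta>0$ and a multiple $R$ of $\delta$. Add the thresholds $\delta\mathbb Z\cap[-R,R]$ to every ADC, which can only reduce the distortion. For ADC $i$, define

$$\psi_i^0(w)=\tfrac12(w-t)(t'-w)$$

on each cell $[t,t']\subseteq[-R,R]$, and let $\psi_i^0$ vanish elsewhere.

On such a cell, both $\psi_i^0$ and $((\psi_i^0)')^2$ have Lebesgue integral $(t'-t)^3/12$, and $\varphi$ varies by a factor of at most $e^{R\delta}$. Taking expectations under $\varphi$, and using Hölder's inequality for the last bound, we get

$$\mathbb E((\psi_i^0)')^2\le e^{R\delta}\,\mathbb E\psi_i^0,\qquad \mathbb E(\psi_i^0)^2\le\delta^2\,\mathbb E\psi_i^0,\qquad \mathbb E\psi_i^0\ge\frac{e^{-R\delta}\big(\int_{-R}^R\varphi^{1/3}\big)^3}{12(L+2R/\delta)^2}.$$

Thus $\psi_i=\psi_i^0/\mathbb E\psi_i^0$ has mean one and satisfies $\mathbb E(\psi_i')^2+c^{-2}\mathbb E\psi_i^2\le g$, where

$$g=\frac{12e^{R\delta}(e^{R\delta}+\delta^2/c^2)(L+2R/\delta)^2}{\big(\int_{-R}^R\varphi^{1/3}\big)^3}.$$

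Let $\mathbf a_i^\dagger$ be the columns of the pseudoinverse $\mathbf A^\dagger$. For $\mathbf w\in\mathbb R^n$, put $\mathbf y=\mathbf{Aw}$ and

$$\mathbf X=\mathbf w+\sum_iy_i\big(\psi_i(\mathbf a_i^T\mathbf z)-1\big)\mathbf a_i^\dagger .$$

Then $\mathbf a_i^T\mathbf X=y_i\psi_i$ and $\mathbf a_i^T\mathbf{JX}=y_i^2\psi_i'\psi_i$. Each $\psi_i$ is Lipschitz and vanishes at all thresholds of ADC $i$, so $\mathbf X$ is admissible. Moreover,

$$\mathbb E\mathbf X=\mathbf w,\qquad \mathbb E\|\mathbf X\|^2\le\|\mathbf w\|^2+c^{-2}\sum_iy_i^2\,\mathbb E\psi_i^2,\qquad \operatorname{Tr}\mathbf J^2=\sum_iy_i^2(\psi_i')^2 .$$

By (A.1), $\mathbf u^T\mathbf{Su}\ge2\mathbf u^T\mathbf w-\|\mathbf w\|^2-g\|\mathbf{Aw}\|^2$ for all $\mathbf u$ and $\mathbf w$. Maximizing over $\mathbf w$ gives

$$\mathbf S\succeq(\mathbf I+g\mathbf A^T\mathbf A)^{-1}.$$

The nonzero eigenvalues $\alpha_1\ge\dots\ge\alpha_k$ of $\mathbf A^T\mathbf A$ sum to $k$. By the rearrangement and Cauchy–Schwarz inequalities, the distortion is at least

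$$\sum_{i=1}^k\frac{\lambda_i^2}{1+g\alpha_i}\ge\frac{(\sum_i\lambda_i)^2}{k(1+g)}.$$

Let $L\to\infty$, then $\delta\to0$, and then $R\to\infty$. Since $(\int\varphi^{1/3})^3=6\sqrt3\pi$, this proves the converse.

*Achievability.* Following [1], set $\alpha_i=k\lambda_i/\sum_j\lambda_j$ and

$$\mathbf A=\mathbf U\operatorname{diag}(\sqrt{\alpha_i})\,[\mathbf v_1,\dots,\mathbf v_k]^T,$$

where the orthogonal matrix $\mathbf U$ makes all rows unit vectors. Such a matrix exists by the Schur–Horn theorem [14]. The digital matrix $\mathbf B=\tilde{\boldsymbol\Gamma}\mathbf A^\dagger$ satisfies $\mathbf{BA}=\tilde{\boldsymbol\Gamma}$ and $\|\mathbf B\|_F^2=(\sum_i\lambda_i)^2/k$.

Let $Q$ be the optimal $L$-level quantizer of a standard normal variable, and let $e_L(w)=w-Q(w)$. It is known that $L^2\,\mathbb Ee_L^2\to\sqrt3\pi/2$ [12]. It remains to show that the errors of different ADCs are asymptotically uncorrelated, as is known for uniform quantizers [13].

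The centroid condition gives, for every Lipschitz $f$,

$$|\mathbb E\{e_Lf\}|=|\mathbb E\{e_L(f-f\circ Q)\}|=O(L^{-2}).$$

Thus $Le_L$ is bounded and tends weakly to zero in $L^2(\varphi)$. Two distinct ADC inputs $w_1,w_2$ have correlation $\rho$ with $|\rho|<1$. With $h_m$ the orthonormal Hermite polynomials, Mehler's formula gives

$$L^2\,\mathbb E\{e_L(w_1)e_L(w_2)\}=\sum_{m\ge0}\rho^m\langle Le_L,h_m\rangle^2\to0 .$$

Hence $L^2$ times the distortion tends to $\frac{\sqrt3\pi}{2}\|\mathbf B\|_F^2$, which is (6). ∎
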